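\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{titlepage}
\vspace*{2cm}
\begin{center}
{\Large\bf $\delta T/T$ from the Gauge Couplings in Flipped SU(5)}
\vskip 1cm
Claude. Autonomous unpublished manuscript
\end{center}
\vskip 1.5cm

\begin{abstract}
\noindent
We construct a supergravity model of flipped $SU(5)$ inflation in which the
cosmic microwave anisotropy follows from the $SU(3)$ and $SU(2)$ gauge
couplings, with no Higgs coupling fitted to it. The fields and superpotential
are those of minimal hybrid inflation, while the Planck mass is induced by the
ten-plet Higgs fields through an $SU(6)$ invariant K\"ahler potential.
Inflation is then driven by the missing partner couplings, which also control
the heavy threshold corrections. They cancel, and the tree level potential gives
$\delta T/T=(N+2)(M_{32}/M_P)^2/(6\sqrt{15}\,\pi g_5)$. Here $M_{32}$ is the
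scale at which the extrapolated MSSM couplings meet, $g_5$ is their common
value, and $N$ is the number of e-foldings. The observed
$\delta T/T=5.9\times10^{-6}$ requires $M_{32}=5.7\times10^{15}$ GeV, which is a
sum rule for the superpartner masses. A 10 TeV spectrum with unified gaugino
masses and a 1.1 TeV higgsino yields $(7.4\pm1.5)\times10^{-6}$. We find
$n_s=0.961$--$0.965$ and $r\approx10^{-3}$. If a small anomalous scaling
exponent is allowed and fixed by $n_s=0.973$, the same spectrum yields
$(5.7\pm1.1)\times10^{-6}$, with $r=1.7\times10^{-3}$.
\end{abstract}
\end{titlepage}

Supersymmetric (SUSY) hybrid inflation ties the microwave anisotropy to the
scale $M$ at which a gauge symmetry breaks~\cite{DSS}. Kyae and
Shafi~\cite{KS} observed that flipped $SU(5)$~\cite{flip} has a Higgs sector
simple enough for $M$ to be inferred from low energy data. They combined
\begin{equation}\label{old}
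\frac{\delta T}{T}\approx\sqrt{\frac{N}{450}}\left(\frac{M}{M_P}\right)^2 ,
\qquad M_P=2.435\times10^{18}~{\rm GeV},
\end{equation}
with the identification of $g_5M$ as the scale $M_{32}$ where the $SU(3)$ and
$SU(2)$ couplings meet, and obtained the observed amplitude. This prediction
faces two difficulties. Its spectral index, $n_s=0.993\pm0.007$, is now
excluded. The CMB data give $n_s=0.9682\pm0.0032$, or $0.9728\pm0.0029$ when
DESI data are added~\cite{data}. Moreover, the gauge couplings do not measure
$M$. Once the known heavy thresholds~\cite{ENW} are included they measure, as
we recall below,
\begin{equation}\label{M32}
M_{32}^4=g_5^2\,\lambda_1\lambda_2\,M^4 ,
\end{equation}
where $\lambda_{1,2}$ are the couplings responsible for doublet-triplet (D-T)
splitting. At given $M_{32}$, Eq.~(\ref{old}) therefore contains the unknown
factor $(\lambda_1\lambda_2)^{-1/2}$.

The first difficulty has been addressed many times. An acceptable $n_s$ is
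obtained in flipped $SU(5)$ from soft terms or a non-minimal K\"ahler
potential~\cite{soft}, from no-scale supergravity~\cite{noscale}, from
non-minimal Higgs inflation~\cite{Abid}, and recently from tribrid
inflation~\cite{tribrid}. Closest to our construction are the induced
gravity~\cite{Zee} models of Pallis and Shafi~\cite{PS} and of
Pallis~\cite{Pallis}, where the Higgs fields that break $U(1)_{B-L}$ generate
$M_P$ and unification is used to fix $M$. In all of these models, however, the
observed amplitude is an input which determines a parameter of the Higgs or
inflaton sector. It has also been noted that couplings of order unity put
plateau inflation near the unification scale~\cite{coincidence}, but this
leaves those couplings free.

In this letter we remove both difficulties. The idea is that the right hand
side of Eq.~(\ref{M32}), apart from $g_5^2$, has the form of an F-term energy
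of the five-plet Higgs fields. If these F-terms drive inflation, rather than
that of the singlet, the vacuum energy is the very combination that the gauge
couplings measure. We show that a suitable K\"ahler potential brings this
about, with no change to the Higgs fields or superpotential of
Ref.~\cite{KS}. The result is
\begin{equation}\label{main}
V=\frac{M_{32}^4}{2g_5^2}\left(1-e^{-\sqrt{8/3}\,\phi/M_P}\right),\qquad
\frac{\delta T}{T}\simeq\frac{N+2}{6\sqrt{15}\,\pi g_5}
\left(\frac{M_{32}}{M_P}\right)^2 ,
\end{equation}
where $\phi$ is the canonical inflaton. Given the symmetries we impose, the
Higgs couplings need only satisfy inequalities. We know of no earlier model in
which they drop out of the relation between $\delta T/T$ and the low energy
gauge couplings.

The gauge group is $SU(5)\times U(1)_X$, and the superfields are listed in
Table~I along with their $U(1)_R$ charges and matter parities.
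\begin{center}
\begin{tabular}{|c||c|cc|cc|ccc|}\hline
 & $S$ & $H_{ij}$ & $\bar H^{ij}$ & $h_i$ & $\bar h^i$ &
 \multicolumn{3}{c|}{matter}\\ \hline\hline
$SU(5)$ & ${\bf 1}$ & ${\bf 10}$ & $\overline{\bf 10}$ & ${\bf 5}$ &
$\overline{\bf 5}$ & ${\bf 10}$ & $\overline{\bf 5}$ & ${\bf 1}$\\
$X$ & $0$ & $1$ & $-1$ & $-2$ & $2$ & $1$ & $-3$ & $5$\\
$R$ & $1$ & $0$ & $0$ & $1$ & $1$ & $0$ & $0$ & $0$\\
$Z_2$ & $+$ & $+$ & $+$ & $+$ & $+$ & $-$ & $-$ & $-$\\ \hline
\end{tabular}
\vskip 0.3cm {\bf Table I}
\end{center}
Indices $1,2,3$ denote color and $4,5$ weak isospin, so that $H_{45}=\nu^c_H$
and $H_{12}$ is a component of $d^c_H$. In terms of the bilinears
\begin{equation}
I=\tfrac12H_{ij}\bar H^{ij},\qquad
P^m=\tfrac18\epsilon^{ijklm}H_{ij}H_{kl},\qquad
\bar P_m=\tfrac18\epsilon_{ijklm}\bar H^{ij}\bar H^{kl},
\end{equation}
the superpotential of Ref.~\cite{KS} reads
\begin{equation}\label{W}
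W=\kappa S\,(I-M^2)+\lambda_1h_mP^m+\lambda_2\bar h^m\bar P_m+W_Y ,
\end{equation}
where $W_Y$ contains the Yukawa couplings of $h$ and $\bar h$ to matter. We
take the Higgs sector to respect charge conjugation and CP. Thus
$\lambda_1=\lambda_2\equiv\lambda$, and all its parameters are real.
Departures from this are considered later.

To choose the K\"ahler potential, note that the two ten-plets fill a
three-index antisymmetric tensor, the ${\bf 20}$ of an $SU(6)$ which contains
the gauge group:
\begin{equation}
\Psi_{ij6}=H_{ij},\qquad \Psi_{ijk}=\tfrac12\epsilon_{ijklm}\bar H^{lm}.
\end{equation}
This representation has a single independent holomorphic invariant, which is
quartic~\cite{Hitchin}. By gauge invariance it is a combination of $I^2$ and
$P\cdot\bar P$. To find which one, keep only the $45$ and $12$ components,
\begin{equation}\label{slice}
\Psi=e_4\wedge e_5\wedge(H_{45}e_6+\bar H^{12}e_3)
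    +e_1\wedge e_2\wedge(H_{12}e_6+\bar H^{45}e_3).
\end{equation}
The $SU(2)$ acting on $(e_6,e_3)$ allows only a function of the determinant
$H_{45}\bar H^{45}-H_{12}\bar H^{12}$. The invariant is therefore
\begin{equation}\label{tau}
\tau^2=I^2-4\,P\cdot\bar P .
\end{equation}
We require the K\"ahler potential to respect this $SU(6)$, acting on $\Psi$
alone, and we let $M^2$ in Eq.~(\ref{W}) be the only dimensionful parameter.
A simple choice is $K=-3M_P^2\ln\Omega$, with
\begin{equation}\label{K}
M_P^2\,\Omega=c\,(\tau+\tau^*)-\frac13\left(|\Psi|^2+|Z|^2
-\zeta\,\frac{|Z|^4}{|\tau|}\right).
\end{equation}
Here $|\Psi|^2=\sum_{i<j}(|H_{ij}|^2+|\bar H^{ij}|^2)$, and $Z$ stands for $S$,
$h$, $\bar h$ and the matter fields. Positivity of $\Omega$ selects the root
with ${\rm Re}\,\tau>0$. Eq.~(\ref{K}) has the form familiar from Higgs
inflation in supergravity, including the stabilizing quartic
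term~\cite{jordan}. The new ingredient is that $\tau$ takes the place of the
bilinear $I$ used in Refs.~\cite{Abid,PS}. The $SU(6)$ is broken by the gauge
and superpotential couplings. We take the gauge kinetic function to be an
$SU(5)$ singlet.

The SUSY vacuum lies at $H_{45}=\bar H^{45}=M$, with all other fields zero.
Since Eq.~(\ref{K}) has no constant term, the Planck mass is defined by
$\Omega=1$ in this vacuum,
\begin{equation}\label{MP}
M_P^2=2\left(c-\tfrac13\right)M^2 .
\end{equation}
The fields charged under the standard model (SM) are canonically normalized
there. The heavy ones are a vector multiplet in
$({\bf 3},{\bf 2})+(\overline{\bf 3},{\bf 2})$ of mass $M_V=g_5M$, and two
pairs of color triplets of masses $M_{T_{1,2}}=\lambda_{1,2}M$. The doublets
in $h$ and $\bar h$ stay light. The one loop coefficients $(b_2,b_3)$ are
$(1,-3)$ for the MSSM, $(-6,-4)$ for the massive vector multiplet, and $(0,1)$
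for each triplet pair. With $A_i\equiv8\pi^2/g_i^2$ in the
$\overline{\rm DR}$ scheme, and $A_2=A_3$ at a scale $\Lambda$ above these
masses,
\begin{equation}
A_2(Q)-A_3(Q)=4\ln\frac\Lambda Q-2\ln\frac{\Lambda}{M_V}
-\ln\frac{\Lambda^2}{M_{T_1}M_{T_2}}
=\ln\frac{M_V^2M_{T_1}M_{T_2}}{Q^4}.
\end{equation}
The MSSM couplings thus cross at $M_{32}^4=M_V^2M_{T_1}M_{T_2}$, which is
Eq.~(\ref{M32}). This is the flipped counterpart of the relations in
Ref.~\cite{HMY}. Hypercharge gives no further information on the masses,
because it determines the $U(1)_X$ coupling.

Let us now find the inflationary trajectory. We first set $Z=0$, and verify the
stability of this choice afterwards. Then $W$ and its $\Psi$ derivatives
vanish, and the supergravity potential is exactly
\begin{equation}\label{V}
V=\frac{U}{\Omega^2},\qquad
U=\kappa^2|I-M^2|^2+\lambda_1^2|P|^2+\lambda_2^2|\bar P|^2+U_D ,
\end{equation}
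where $U_D\ge0$ is the D-term potential of global SUSY. We assume
$\kappa\ge\lambda$ and write
\begin{equation}
\tau=xM^2e^{i\vartheta},\qquad x_c=\frac{2\kappa^2}{2\kappa^2-\lambda^2},
\qquad 1<x_c\le2 .
\end{equation}
The variable $x>0$ will be the inflaton. Two inequalities allow us to minimize
$V$ at fixed $x$ over all the components of $H$ and $\bar H$.

The first bounds $\Omega$ from above. The matrix $H_{ik}\bar H^{jk}$ has
characteristic polynomial $\omega(\omega^2-I\omega+P\cdot\bar P)^2$.\footnote{An
antisymmetric $5\times5$ matrix has a null vector, so an $SU(5)$ rotation
removes the third row and column of $H$. This gives the factor $\omega$. For
the remaining $4\times4$ blocks,
$\det(\omega+H\bar H)=[{\rm Pf}H\;{\rm Pf}(\omega H^{-1}+\bar H)]^2
=(\omega^2-I\omega+{\rm Pf}H\,{\rm Pf}\bar H)^2$, and singular $H$ follows by
continuity.} Its eigenvalues are $0,\omega_1,\omega_1,\omega_2,\omega_2$, with
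$(\omega_1-\omega_2)^2=\tau^2$. The sum of the moduli of the eigenvalues of a
product is at most the product of the Hilbert--Schmidt norms of the factors.
Hence
\begin{equation}
2|\tau|\le2(|\omega_1|+|\omega_2|)\le\|H\|\,\|\bar H\|\le|\Psi|^2 ,
\end{equation}
and Eqs.~(\ref{K}) and (\ref{MP}) give
\begin{equation}\label{ineq1}
\Omega\le x\cos\vartheta .
\end{equation}
The second bounds $U$ from below. By Eq.~(\ref{tau}),
\begin{equation}\label{AMGM}
\lambda_1^2|P|^2+\lambda_2^2|\bar P|^2\ge2\lambda_1\lambda_2|P\cdot\bar P|
=\frac{\lambda^2}{2}|\tau^2-I^2|\ge\frac{\lambda^2}{2}
\left(|\tau|^2-|I|^2\right).
\end{equation}
Adding the other terms of $U$ and completing the square in $I$,
\begin{equation}\label{ineq2}
U\ge\frac{\lambda^2M^4}{2}(x^2-x_c)
+\left(\kappa^2-\frac{\lambda^2}{2}\right)|I-x_cM^2|^2+U_D .
\end{equation}

Both inequalities are saturated by
\begin{equation}\label{valley}
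H_{45}=\bar H^{45}=M\sqrt x\cos\theta,\qquad
H_{12}=-\bar H^{12}=M\sqrt x\sin\theta .
\end{equation}
Indeed, this configuration is D-flat and has $\tau=xM^2$, $|\Psi|^2=2xM^2$,
$\Omega=x$, $I=xM^2\cos2\theta$ and $P^3=-\bar P_3=\frac12xM^2\sin2\theta$. For
$x\ge x_c$ the square in Eq.~(\ref{ineq2}) vanishes at $\cos2\theta=x_c/x$. The
absolute minimum of Eq.~(\ref{V}) at fixed $x$ is therefore
\begin{equation}\label{Vx}
V(x)=V_0\left(1-\frac{x_c}{x^2}\right),\qquad
V_0=\frac{\lambda^2M^4}{2}=\frac{M_{32}^4}{2g_5^2}\qquad(x\ge x_c).
\end{equation}
For $1\le x\le x_c$ the minimum is at $\theta=0$, with
$V=\kappa^2M^4(1-1/x)^2$. (Use Eq.~(\ref{ineq2}) if $|I|\le|\tau|$, and the
first term of $U$ alone if $|I|>|\tau|$.) This branch joins Eq.~(\ref{Vx}) to
the SUSY vacuum at $x=1$.

The origin of Eq.~(\ref{Vx}) is simple. At large $x$ the F-term of $S$ keeps
$I$ small compared with $\tau$. By Eq.~(\ref{tau}) this forces
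$P\cdot\bar P\simeq-\tau^2/4$, so the color triplets in the ten-plets condense
and the energy is stored in the F-terms of $h$ and $\bar h$. With $I$ in place
of $\tau$ in Eq.~(\ref{K}) there is no such valley, and the plateau has the
height $\kappa^2M^4$, with $\kappa$ to be fitted~\cite{PS}.

All transverse modes of $\Psi$ are heavy. For $x>x_c$ the unbroken gauge group
is $SU(2)\times SU(2)\times U(1)$, so 18 of the 25 generators are broken. Of
the 40 real components of $\Psi$, 18 are absorbed by the gauge bosons and 18
are lifted by $U_D$. The other four are $I$, $\vartheta$ and $x$. By
Eq.~(\ref{ineq2}) both components of $I$ have masses of order $\kappa M$ on
the plateau. The phase has kinetic term $\frac34M_P^2(\partial\vartheta)^2$,
up to relative corrections of order $M^2/M_P^2$, and Eq.~(\ref{ineq1}) gives
$V\ge V(x)/\cos^2\vartheta$. Its mass squared is thus at least
$4{\cal H}^2$, where ${\cal H}^2=V/3M_P^2$.

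It remains to check the fields $Z$. This matters, because squarks and sleptons
could condense and cancel the F-terms of the five-plets. $U(1)_R$ and matter
parity forbid terms of $V$ linear in $Z$, so there is no mass mixing with
$\Psi$. Let $F_a=\partial W/\partial Z^a$ on the trajectory, so that $|F|^2=U$.
For any vector $v$ the Cauchy--Schwarz inequality gives
\begin{equation}
V\ge\frac1{\Omega^3}\left[\frac{|v^aD_aW|^2}{K_{a\bar b}v^av^{b*}}
-\frac{3|W|^2}{M_P^2}\right].
\end{equation}
Take $v^a=F_a^*$. Through second order in $Z$ we have $|W|^2=|F\cdot Z|^2$,
$\Omega=x-|Z|^2/3M_P^2$, and
\begin{align}
v^aD_aW&=|F|^2+F_a^*\partial_aW_Y+\frac{|F\cdot Z|^2}{xM_P^2},\\
\Omega K_{a\bar b}v^av^{b*}&=|F|^2-\frac{2\zeta}{xM^2}
\left(|F|^2|Z|^2+|F\cdot Z|^2\right)+\frac{|F\cdot Z|^2}{3xM_P^2}.
\end{align}
To this order, therefore,
\begin{align}\label{Zmass}
x^2\,[V-V(x)]\ \ge\ &\left(\frac{2\zeta}{M^2}+\frac{2}{3M_P^2}\right)
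\frac{|F|^2|Z|^2}{x}
+\left(\frac{2\zeta}{M^2}-\frac{4}{3M_P^2}\right)\frac{|F\cdot Z|^2}{x}
\nonumber\\
&+2\,{\rm Re}\,(F_a^*\partial_aW_Y).
\end{align}
The second term is non-negative for $\zeta\ge2M^2/3M_P^2$. Only $h_3$ and
$\bar h^3$ contribute to the last one, each with $|F_a|\le|F|/\sqrt2$. Its
modulus is at most $y|F||Z|^2/\sqrt2$, where
$y=y_t+\max(y_b,y_\tau)\approx0.5$ at the unification scale for moderate
$\tan\beta$. Now $|F|=\lambda xM^2\sqrt{(1-u)/2}$ with $u\equiv x_c/x^2$, and
we shall see that $u<0.465$ during inflation. It follows that if
\begin{equation}\label{zeta}
\zeta\lambda\ge y ,
\end{equation}
every field in $Z$ has a mass squared above $\zeta\lambda^2M^2/6$, far larger
than ${\cal H}^2$. Couplings of order unity suffice, and $\zeta$ does not
appear in Eq.~(\ref{Vx}). The trajectory is thus locally stable in all
directions, and there is a single light field.

The kinetic term along Eq.~(\ref{valley}) is
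$(\frac34M_P^2+\frac12M^2)(\partial\ln x)^2+2M^2(\partial\theta)^2$. Using
$d\theta/d\ln x=\frac12\cot2\theta$ it becomes
\begin{equation}
\frac34M_P^2\left(1+\frac{2M^2}{3M_P^2\sin^22\theta}\right)(\partial\ln x)^2 .
\end{equation}
Since $\sin^22\theta=1-x_cu>0.07$, the correction is below $10M^2/M_P^2$,
which is of order $10^{-4}$, and we drop it. The canonical field is
$\phi=\sqrt{3/8}\,M_P\ln(1/u)$, and Eq.~(\ref{Vx}) turns into the potential of
Eq.~(\ref{main}). The coupling $\kappa$ has disappeared into the origin of
$\phi$. The shape is that of an $\alpha$-attractor~\cite{alpha} with
$\alpha=1/4$, but its height is no longer free.

With $w=u/(1-u)$ the slow roll parameters are $\epsilon=\frac43w^2$ and
$\eta=-\frac83w$. Inflation ends at $\epsilon=1$, where $1/u=1+2/\sqrt3$. This
exceeds $x_c$, so all of inflation takes place at $x>x_c$. Defining
$\tilde N=3/(8w)$ at horizon exit, the number of e-foldings is
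\begin{equation}
N=\frac38\left[\frac1u+\ln u\right]_{\rm end}^{\rm exit}
=\tilde N-\frac38\ln\left(1+\frac{8\tilde N}{3}\right)-0.145 ,
\end{equation}
so that $\tilde N=N+2.0$ for $N=50$--$55$. At leading order in slow roll the
curvature perturbation is
\begin{equation}\label{R}
{\cal R}=\left(\frac{V}{24\pi^2\epsilon M_P^4}\right)^{1/2}
=\frac{\tilde N\sqrt{1-u}}{3\pi g_5}\left(\frac{M_{32}}{M_P}\right)^2 ,
\end{equation}
with $\sqrt{1-u}=0.997$. The normalization of Eq.~(\ref{old}) is
$\delta T/T\equiv{\cal R}/\sqrt{60}$, the Sachs--Wolfe quadrupole of a flat
spectrum. This completes the derivation of Eq.~(\ref{main}). The spectral
index, its running, and the tensor to scalar ratio are
\begin{equation}\label{ns}
n_s=1-\frac{2}{\tilde N}-\frac{9}{8\tilde N^2},\qquad
\frac{dn_s}{d\ln k}\simeq-\frac{2}{\tilde N^2},\qquad
r=\frac{3}{\tilde N^2}.
\end{equation}

We use the pivot $k=0.05~{\rm Mpc}^{-1}$. If the oscillating inflaton behaves
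as matter, the standard matching formula~\cite{Planck} gives $N\approx50$ for
a reheat temperature $T_r=10^9$ GeV and $N\approx55$ for instant reheating. We
quote numbers for $N=53$ and $g_5=0.69$. The measured
${\cal R}^2=2.10\times10^{-9}$~\cite{Planck} means
$\delta T/T=5.9\times10^{-6}$, and Eq.~(\ref{main}) then demands
\begin{equation}\label{need}
M_{32}=5.7\times10^{15}~{\rm GeV}.
\end{equation}
For comparison, the range quoted in Ref.~\cite{KS} from the gauge couplings
alone was $(6.1$--$10.2)\times10^{15}$ GeV.

To sharpen the comparison we recompute $M_{32}$ with present inputs. Over an
interval $L=\ln(Q_2/Q_1)$ the two loop equations~\cite{RG} integrate to
\begin{equation}\label{RG}
A_i(Q_2)=A_i(Q_1)-b_iL-\sum_jb_{ij}J_j+d_iJ_t ,
\end{equation}
where $J_t=\int y_t^2\,d\ln Q/16\pi^2$ and, to the required accuracy,
\begin{equation}
J_j=\int\frac{d\ln Q}{2A_j}
=\frac{L}{2}\,\frac{\ln[A_j(Q_2)/A_j(Q_1)]}{A_j(Q_2)-A_j(Q_1)} .
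\end{equation}
We start at $Q=173.34$ GeV from the $\overline{\rm MS}$ values $g_Y=0.3583$,
$g_2=0.64779$ and $g_3=1.1648\pm0.0040$~\cite{Buttazzo}, the last
corresponding to $\alpha_s(M_Z)=0.1180\pm0.0009$~\cite{PDG}. We run in the SM
up to 10 TeV and convert to $\overline{\rm DR}$ by subtracting $1/3$ from $A_2$
and $1/2$ from $A_3$. We then run in the MSSM until $A_2=A_3$. Table~II
displays the solution, which can be checked by substitution in
Eq.~(\ref{RG}).\footnote{For $J_t$ we use $y_t\approx0.94$, $0.76$ and $0.47$
at the three scales, as appropriate for moderate $\tan\beta$. Its whole effect
on $\ln M_{32}^4$ is about $0.1$. $A_1$ is needed only in $J_1$.}
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c||c|c|}\hline
 & SM & MSSM\\ \hline\hline
$b_1,\ b_2,\ b_3$ & $\frac{41}{10},\ -\frac{19}{6},\ -7$ &
$\frac{33}{5},\ 1,\ -3$\\
$b_{2j}$; $d_2$ & $\frac{9}{10},\ \frac{35}{6},\ 12$;\ \ $\frac32$ &
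$\frac95,\ 25,\ 24$;\ \ $6$\\
$b_{3j}$; $d_3$ & $\frac{11}{10},\ \frac92,\ -26$;\ \ $2$ &
$\frac{11}{5},\ 9,\ 14$;\ \ $4$\\ \hline
initial $A_j$ & $369,\ 188.16,\ 58.19$ & $352,\ 200.29,\ 86.80$\\
$L$ & $4.055$ & $27.826$\\
$J_j$ & $0.0056,\ 0.0104,\ 0.0283$ & $0.056,\ 0.0757,\ 0.1131$\\
$J_t$ & $0.019$ & $0.067$\\
final $A_j$ & $352,\ 200.62,\ 87.30$ & $166,\ 168.16,\ 168.16$\\ \hline
\end{tabular}
\vskip 0.3cm {\bf Table II}
\end{center}
A superpartner of mass $m\ne10$ TeV which contributes $\Delta b_i$ to the one
loop coefficients shifts $A_i$ by $\Delta b_i\ln(m/10~{\rm TeV})$. Summing
these shifts gives $M_{32}=1.215\times10^{16}\,\Delta^{1/4}$ GeV, where
\begin{equation}
\Delta=\frac{m_{\tilde W}^{4/3}\,|\mu|^{2/3}}{m_{\tilde g}^2}
\left(\frac{m_A}{10~{\rm TeV}}\right)^{1/6}
\prod_{\rm families}\left(\frac{m_{\tilde Q}\,m_{\tilde L}}
{m_{\tilde u}\,m_{\tilde d}}\right)^{1/6}.
\end{equation}
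Eq.~(\ref{main}) now contains only quantities measurable in the laboratory,
apart from the mild dependence on $N$:
\begin{equation}\label{sumrule}
\frac{\delta T}{T}=2.7\times10^{-5}\;\sqrt\Delta\;\,\frac{N+2}{55}\;e^{\pm0.2}.
\end{equation}
The error is that of $\alpha_s$, which moves $A_3$, and hence $\ln M_{32}^4$,
by $0.4$.

Since the superpartners have not been seen, Eq.~(\ref{sumrule}) is at present
a sum rule, $\Delta=0.047\,e^{\pm0.4}$. It asks for a wino and higgsino
which are, on average, well below the gluino. As an illustration, take the
gluino and scalars at 10 TeV. Let $m_{\tilde W}/m_{\tilde g}=A_3/A_2=0.43$, as
follows from a common $SU(5)$ gaugino mass, and let $|\mu|=1.1$ TeV, the
familiar value for thermal higgsino dark matter. Then $\Delta=0.075$ and
\begin{equation}
\frac{\delta T}{T}=(7.4\pm1.5)\times10^{-6},
\end{equation}
about one standard deviation above the observed value. The sum rule can also
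fail. A spectrum degenerate at 10 TeV gives an amplitude too large by a factor
of 4.6, and no choice of $\kappa\ge\lambda$, $\zeta$ or $c$ can repair this.

From Eq.~(\ref{ns}), $N=50$--$55$ gives $n_s=0.961$--$0.965$ and
$r=(1.1$--$0.9)\times10^{-3}$. The value for $N=53$ agrees with the Planck
result $0.9649\pm0.0042$~\cite{Planck}. It lies $1.5\sigma$ below the combined
CMB result and $3.3\sigma$ below the one that includes DESI, a shift whose
origin is not yet understood~\cite{data}. Should the higher value persist, the
amplitude can still be predicted. Let scale invariance be violated by a small
exponent, $W\to(\tau/M^2)^{\delta/2}W$, in the spirit of the non-integer
K\"ahler prefactor of Ref.~\cite{PS}. The vacuum masses are unchanged. So are
the minimization at fixed $x$ and the condition (\ref{zeta}). The potential
becomes $V=V_0x^\delta(1-u)$, and with $q\equiv d\ln V/d\ln x=\delta+2w$,
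\begin{equation}
\epsilon=\frac{q^2}{3},\qquad
n_s=1-\frac23q^2-\frac{16}{3}w(1+w),\qquad
N=\frac32\int\frac{d\ln x}{q}.
\end{equation}
Define $\tilde N$ now by $w=\delta/[2(e^z-1)]$, with $z=4\delta\tilde N/3$. The
integral is elementary and gives
$(1-\delta/2)N=\tilde N-\frac38\ln(1+1/w)-0.14$, so $\tilde N=N+2$ still holds
to within about $0.1$. Since $q=\delta/(1-e^{-z})$, Eq.~(\ref{R}) is multiplied
by $x^{\delta/2}(1-e^{-z})/z$. The factor $x^{\delta/2}$ differs from unity by
about a percent at most, and depends on $\kappa$ only at the $10^{-3}$ level.
Thus $n_s$ fixes $\delta$, after which both $\delta T/T$ and $r$ follow.
Table~III gives the results for $N=53$. Its last column refers to the spectrum
used above, and carries the 20\% error from $\alpha_s$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c||c|c|c|c|c|}\hline
$\delta$ & $n_s$ & $10^3\,r$ & required $M_{32}$ (GeV) & required $\Delta$ &
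$10^6\,\delta T/T$\\ \hline\hline
$0$ & $0.963$ & $1.0$ & $5.7\times10^{15}$ & $0.047$ & $7.4$\\
$0.004$ & $0.968$ & $1.3$ & $6.1\times10^{15}$ & $0.062$ & $6.5$\\
$0.008$ & $0.973$ & $1.7$ & $6.5\times10^{15}$ & $0.081$ & $5.7$\\ \hline
\end{tabular}
\vskip 0.3cm {\bf Table III}
\end{center}
These exponents have the size of a one loop anomalous dimension,
$g_5^2/16\pi^2=0.003$, but we have derived neither their magnitude nor their
sign.

Let us examine how far the relation $V_0=M_{32}^4/2g_5^2$ depends on the details
of the model. If $\lambda_1\ne\lambda_2$, Eqs.~(\ref{AMGM}) and (\ref{ineq2})
hold with $\lambda^2=\lambda_1\lambda_2$, while Eq.~(\ref{valley}) with
$\theta=\pi/4$ provides an upper bound on the minimum. The height of the plateau
at $Z=0$ then obeys
\begin{equation}
1\le\frac{2g_5^2V_0}{M_{32}^4}\le
\frac{\lambda_1^2+\lambda_2^2}{2\lambda_1\lambda_2}.
\end{equation}
A factor of two between the couplings changes $\sqrt{V_0}$ by at most 12\%.
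Similarly, a relative phase $\beta$ between $c$ and $M^2$ replaces $c$ by
$|c|\cos\beta$ in Eq.~(\ref{MP}), and multiplies $V_0$ by $\cos^2\beta$ for
$|c|\gg1$. Violations of charge conjugation and CP thus enter only at second
order.

The relation is also not special to Eq.~(\ref{K}). By Eq.~(\ref{slice}), the
configuration (\ref{valley}) is the vacuum, rescaled by $\sqrt x$ and rotated
through $\theta$ in the $(3,6)$ plane of $SU(6)$. Consider any $\Omega$ of
scaling degree two with the symmetries of Eq.~(\ref{K}). On this orbit
$\Omega=x$, and the normalization $k_h$ of the five-plets is constant. In the
vacuum, the 18 components of $\Psi$ charged under the SM form
$({\bf 3},\overline{\bf 3})+(\overline{\bf 3},{\bf 3})$ of the unbroken
$SU(3)\times SU(3)$. Charge conjugation exchanges the two, so they share one
normalization $k_H$. Then
\begin{equation}
M_V^2=k_Hg_5^2M^2,\qquad M_{T_1}M_{T_2}=\frac{\lambda^2M^2}{k_Hk_h},\qquad
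V_0=\frac{\lambda^2M^4}{2k_h},
\end{equation}
and both factors cancel in $V_0/M_{32}^4$, as long as the trajectory stays on
the orbit.

Symmetry restricts the radiative corrections as well. Multiply $\Psi$ and the
matter fields by $i$, and $S$, $h$, $\bar h$ by $-1$. This leaves $K$ invariant
and amounts to $M^2\to-M^2$ in $W$. If the theory is renormalized in a scale
invariant way~\cite{scale}, the perturbative effective potential along the
valley is therefore an even function of $M^2/|\tau|=1/x$. The heavy masses tend
to non-zero constants at large $x$. Their loops then correct $V_0$ and $x_c$
and add terms of order $u^2$, but produce neither a logarithm nor a term in
$1/x$.

Three limitations should be stated. First, the $SU(6)$ and scale symmetries of
$K$ are postulated, not derived. Second, the angular directions of $\Psi$ have
a curvature radius of order $M$, so the model is an effective theory with a
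cutoff of at most about $4\pi M$. This is far above ${\cal H}$, but only
moderately above $M_V$ and $M_T$. We have assumed that the physics at the
cutoff does not split the $SU(3)$ and $SU(2)$ couplings; a shift of $A_2-A_3$
by one unit would change $\delta T/T$ by a factor $e^{1/2}$. Third, we have not
computed the one loop correction to $V_0$, or the next order in the running and
thresholds. Counting loop factors suggests effects of ten to twenty percent in
$\delta T/T$, which are not included in the quoted errors.

After inflation $x$ falls below $x_c$, the triplet condensate turns off, and the
SM gauge group is restored. No gauge symmetry breaks at this stage, so no
defects form. The inflaton oscillates about $x=1$ with mass
$2\kappa M^2/\sqrt3M_P\approx2\times10^{13}\,(\kappa/\lambda)$ GeV. Neutrino
masses can be generated by a double seesaw, as in Ref.~\cite{KS}. The terms
needed are quadratic in fields of odd matter parity and do not involve $S$, $h$
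or $\bar h$, so they affect neither Eq.~(\ref{Vx}) nor Eq.~(\ref{Zmass}). We
leave reheating and leptogenesis aside, since they enter our results only
through $N$.

The coupling $\lambda$, which has dropped out of $\delta T/T$, can be measured
in proton decay, since $M_V=M_{32}\sqrt{g_5/\lambda}$. For lepton mixing
factors of order unity, Ref.~\cite{ENW} estimates the partial lifetime for
$p\to e^+\pi^0$ to be $3.8\times10^{35}\,(M_V/10^{16}~{\rm GeV})^4$ yrs. With
Table~III this becomes $(4$--$7)\times10^{34}\,(g_5/\lambda)^2$ yrs. For
$\lambda\approx g_5$ it is within a factor of three of the Super-Kamiokande
limit, $2.4\times10^{34}$ yrs~\cite{SK}.

In summary, the gauge couplings of flipped $SU(5)$ measure the product
$M_V^2M_{T_1}M_{T_2}$, and we have exhibited a model in which this product,
divided by $2g_5^2$, is the energy density during inflation. The anisotropy is
then determined by $M_{32}$ with the heavy thresholds included and no Higgs
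coupling fitted. The model will be tested by a tensor to scalar ratio of
$(1$--$2)\times10^{-3}$ correlated with $n_s$, and, if superpartners are found,
by the sum rule for their masses.

\end{document}
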